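\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title{\Large On criteria for the existence of minimal additive complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimal additive complement to $W\subseteq\Z$ is an inclusion-minimal set $D$ with $D+W=\Z$. Kiss, S\'andor and Yang showed that an eventually periodic set has one exactly when a certain condition holds modulo some integer $T$, and they asked for a bound on $T$. We give a criterion with no auxiliary modulus, and we prove that one can always take $T=(3L+2)m$, where $m$ is the period and $L$ is the diameter of the exceptional part of $W$. Both the order of magnitude and the constant $3$ are best possible. We also show that the existence of a minimal complement is NP-complete for eventually periodic sets and complete analytic for general sets. Thus the general problem, posed by Nathanson, admits no Borel criterion.
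\end{abstract}

\section{Introduction}

Throughout, $\N=\{0,1,2,\ldots\}$, intervals $[a,b]$ consist of integers, and $A\pm B=\{a\pm b:a\in A,\ b\in B\}$. A set $D\subseteq\Z$ is a \emph{complement} to $W\subseteq\Z$ if $D+W=\Z$. It is a \emph{minimal complement} if, in addition, every $d\in D$ has a \emph{private point}, that is, an integer outside $(D\setminus\{d\})+W$. A set $S\subseteq\Z$ is \emph{$m$-periodic} if $S+m=S$.

Nathanson \cite[Theorem 8]{N} proved in 2011 that all nonempty finite sets have minimal complements, and he asked \cite[Problem 11]{N} what happens for infinite sets. The first answers were given by Y.-G. Chen and Yang in 2012.

\medskip
\noindent{\bf Theorem A} (see \cite[Theorems 1 and 2]{CY}). {\em A set that is unbounded in both directions has a minimal complement, and so does an infinite subset of $\N$ with unbounded gaps. If $R\subseteq\N$ is infinite and its gaps tend to infinity, then $\N\setminus R$ has none.}
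\medskip

Kiss, S\'andor and Yang \cite{KSY} turned to eventually periodic sets. Up to translation, these are the sets
\begin{equation}\label{W}
W=(m\N+X)\cup Y_0\cup Y,
\end{equation}
where $\emptyset\ne X\subseteq[0,m-1]$, the sets $Y_0$ and $Y$ are finite, $Y_0\subseteq X+m\Z$, and $Y\cap(X+m\Z)=\emptyset$. There is no minimal complement when $Y=\emptyset$ \cite[Remark 3]{KSY}, so we assume that $Y\neq\emptyset$ and put
\[
L=\max Y-\min Y,\qquad \widetilde W=(X+m\Z)\cup Y.
\]
Call a positive multiple $T$ of $m$ \emph{admissible} if some $C\subseteq[0,T-1]$ has the following properties:

\smallskip
(A1) $C+\widetilde W+T\Z=\Z$;

(A2) for each $c\in C$ there is $y\in Y$ with $c+y\notin(C\setminus\{c\})+\widetilde W+T\Z$.

\medskip
\noindent{\bf Theorem B} (see \cite[Theorem 3]{KSY}). {\em The set \eqref{W} has a minimal complement if and only if some $T$ is admissible.}
\medskip

Theorem B leaves infinitely many moduli to be tested, and \cite[Problem 2]{KSY} asks for an explicit bound on $T$. The same paper contains a necessary condition and a different sufficient condition modulo $m$. The later work on the existence question in $\Z$ that we know of concerns sets that are not eventually periodic. Kwon \cite{K}, Ma and Chen \cite{MC}, and S.-Q. Chen and Yang \cite{CY2} extended the sufficient condition to certain infinite sets $Y$. S.-Q. Chen and Ding \cite{CD} found further sets with no minimal complement, while Tang and He \cite{TH} constructed sets with prescribed gaps that have one.

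In this paper we replace Theorem B by a finite criterion, find the sharp bound for $T$, and show how far such criteria can go. For an $m$-periodic set $S$, let
\[
U(S)=\Z\setminus(S+X),\qquad E_u=S\cap(u-Y)\quad(u\in U(S)).
\]
We call the sets $E_u$ the \emph{edges} of $S$. An edge is \emph{minimal} if no edge is a proper subset of it. Every nonempty edge has diameter at most $L$, and $E_{u+m}=E_u+m$. Hence condition (ii) below can be checked in finitely many steps.

\begin{theorem}\label{criterion}
For $W$ as in \eqref{W}, the following statements are equivalent.

{\rm(i)} $W$ has a minimal complement.

{\rm(ii)} There is an $m$-periodic set $S$ such that every edge of $S$ is nonempty and every element of $S$ lies in a minimal edge.

{\rm(iii)} Every multiple $T$ of $m$ with $T\ge(3L+2)m$ is admissible, and for every such $T$ the set $W$ has a $T$-periodic minimal complement.
\end{theorem}

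For example, let $m=6$, $X=\{1,2,4\}$ and $Y=\{0,3\}$. For $S=3\Z$ we have $U(S)=3\Z$, and the edges $\{u-3,u\}$ are all minimal. Thus $W$ has a minimal complement.

Theorem \ref{criterion} solves \cite[Problem 2]{KSY}. Next we show that its bound is sharp. Let $\tau(m,L)$ be the largest value of the least admissible $T$, over all sets \eqref{W} that have a minimal complement and satisfy $\max Y-\min Y\le L$.

\begin{theorem}\label{sharp}
{\rm(a)} For all $m\ge12$ and $L\ge1$,
\[
\tfrac1{18}(L+1)m\le\tau(m,L)\le(3L+2)m.
\]

{\rm(b)} For every $L\ge1$ and all $m\ge m_0(L)$,
\[
\tau(m,L)=\bigl(3L+O(L^{4/5})\bigr)m,
\]
where the implied constant is absolute. In particular, the constant $3$ in Theorem \ref{criterion} cannot be lowered.
\end{theorem}

Condition (ii) still involves a search through the sets of residues modulo $m$. Unless $\mathrm P=\mathrm{NP}$, no test running in polynomial time can replace it. Here $X$ is given as a $0$--$1$ word of length $m$, and $Y_0,Y$ as lists of integers in binary.

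\begin{theorem}\label{np}
Deciding whether the set \eqref{W} has a minimal complement is NP-complete. It remains so when $Y_0=\emptyset$ and $Y=\{0\}$.
\end{theorem}

Finally, one would like a criterion that applies to every $W\subseteq\N$. We identify the subsets of $\N$ with the points of the Cantor space $\{0,1\}^{\N}$.

\begin{theorem}\label{analytic}
The family of all $W\subseteq\N$ that have a minimal complement is complete analytic, and hence is not Borel. Given any nondecreasing unbounded function $f:\N\to\N$, the same holds for its subfamily consisting of sets $W=\N\setminus R$, where $R$ is a set of positive even integers with $|R\cap[0,x]|\le f(x)$ for all $x\in\N$.
\end{theorem}

\begin{remark}
A condition on $W$ expressed by limits and by quantifiers over integers and finite sets of integers defines a Borel family. The conditions in Theorems A and B are of this kind. By Theorem \ref{analytic}, no such condition characterizes the existence of a minimal complement, even among sets whose gaps are $1$ and $2$ and which are arbitrarily sparse perturbations of $\N$.
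\end{remark}

Three ideas in the proofs have earlier sources. It is classical that a vertex of a finite hypergraph lies in a minimal transversal exactly when it lies in a minimal edge (see \cite[Chapter 2]{B}). The device of keeping one point in each of several well separated minimal edges appears in \cite[Lemma 2.1]{CY2}, and Theorem \ref{criterion} uses a periodic, quantitative form of it. Sets with distinct sums were used for hardness results on circulant graphs by Codenotti, Gerace and Vigna \cite{CGV}. Trees were coded by differences of a lacunary sequence by Mazurkiewicz and \.Zeberski \cite[Theorem 2.7]{MZ}, in their study of sets containing no infinite difference set.

Two quantitative questions remain open.

\begin{problem}
What is the true order of the error term in Theorem \ref{sharp}(b)?
\end{problem}

\begin{problem}
For fixed $m\ge12$, does $\tau(m,L)/L$ converge as $L\to\infty$, and to what limit?
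\end{problem}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{criterion}]
For any $m$-periodic set $S$, the definition of $U(S)$ gives
\begin{equation}\label{edge}
S\cap(u-W)=S\cap(u-\widetilde W)=E_u\qquad(u\in U(S)).
\end{equation}
Clearly (iii) implies (i).

\smallskip
First we prove that (i) implies (ii). Let $D$ be a minimal complement, and let $S$ be the union of the residue classes modulo $m$ in which $D$ is unbounded below. All sufficiently negative elements of $D$ lie in $S$. Since $W$ is bounded below and $D+W=\Z$, it follows from \eqref{edge} that there is an $N$ such that
\begin{equation}\label{left}
E_v\cap D\ne\emptyset\qquad\text{for all }v\in U(S)\text{ with }v\le N.
\end{equation}
By periodicity, all edges are nonempty.

Let $s\in S$. Choose $d\in D$ with $d\equiv s\pmod m$ and $d+\max Y+L\le N$, and let $u$ be a private point of $d$. Each element of $S+X$ lies in $d'+(m\N+X)$ for infinitely many $d'\in D$, so $u\in U(S)$. By \eqref{edge} we have $E_u\cap D=\{d\}$. Take a minimal edge $E_v\subseteq E_u$. As $E_v$ is nonempty, $v\le u+L\le d+\max Y+L\le N$. Now \eqref{left} forces $d\in E_v$. Therefore $s$ lies in the minimal edge $E_v+s-d$.

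\smallskip
Next we prove that (ii) implies (iii). Let $T=qm$ with $q\ge3L+2$. Put $g=\gcd(q,m)$, $n=m/g$ and
\[
z_j=jq-\lfloor j/n\rfloor\qquad(0\le j<m).
\]
If $j=an+b$ with $0\le a<g$ and $0\le b<n$, then $z_j\equiv bq-a\pmod m$. The numbers $bq$ represent all multiples of $g$ modulo $m$, so the $z_j$ form a complete residue system modulo $m$. Moreover, $z_{j+1}-z_j\ge q-1$ and $z_0+T-z_{m-1}\ge q$. Hence the set
\[
P=S\cap\bigl(\{z_0,\ldots,z_{m-1}\}+T\Z\bigr)
\]
satisfies $P+m\Z=S$, and distinct elements of $P$ differ by at least $3L+1$.

For each $p\in P$ choose a minimal edge $F_p$ containing $p$, in such a way that $F_{p+T}=F_p+T$. Let
\[
D_0=S\setminus\bigcup_{p\in P}(F_p\setminus\{p\}).
\]
Since $F_p\subseteq[p-L,p+L]$, no edge meets two of the sets $F_p$. An edge disjoint from $D_0$ would therefore lie in a single set $F_p\setminus\{p\}$, contrary to the minimality of $F_p$. Thus the $T$-periodic set $D_0$ meets every edge.

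Among the finitely many $T$-periodic subsets of $D_0$ that meet every edge, let $D$ be a minimal one. Since $D_0\cap F_p\subseteq\{p\}$, we have $P\subseteq D$. Thus $D$ is unbounded below in every class modulo $m$ contained in $S$, and $D+(m\N+X)=S+X$. Also $U(S)\subseteq D+Y$, because $D$ meets every edge. Hence $D+W=\Z$.

Let $d\in D$. By the choice of $D$, there is an edge with $\emptyset\ne E_u\cap D\subseteq d+T\Z$. As $T>L$, this intersection is a single point. After a translation of $u$ by a multiple of $T$, it is $\{d\}$. By \eqref{edge},
\[
u\in d+Y,\qquad u\notin(D\setminus\{d\})+\widetilde W.
\]
Therefore $D$ is a minimal complement, and $C=D\cap[0,T-1]$ satisfies (A1) and (A2).
\end{proof}

For Theorems \ref{sharp} and \ref{np} we must control all possible choices of $S$. Call an $m$-periodic set $S$ \emph{feasible} if its edges are nonempty and their union is $S$. The existence of a feasible set is the necessary condition of \cite[Theorem 1]{KSY}. Feasible sets are nonempty, their translates are feasible, and every set as in Theorem \ref{criterion}(ii) is feasible. In the constructions below we take $Y_0=\emptyset$, and we specify $X$ through the set
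\[
V=\Z\setminus(X+m\Z).
\]
Any $m$-periodic set $V$ with $Y\subseteq V\ne\Z$ is allowed, and $U(S)=\{u:u-S\subseteq V\}$.

\begin{lemma}\label{lift}
Let $T$ and $C$ satisfy {\rm(A1)} and {\rm(A2)}, and put $D=C+T\Z$ and $S=C+m\Z$. Then $D$ meets every edge of $S$, and every $d\in D$ lies in an edge $E$ with $E\cap D\subseteq d+T\Z$. In particular, $S$ is feasible.
\end{lemma}

\begin{proof}
The first assertion follows from (A1) and \eqref{edge}. Given $c\in C$, take $y$ as in (A2) and put $u=c+y$. Since $y\notin X+m\Z$, we have $u\notin c+X+m\Z$. Together with (A2), this gives $u\in U(S)$ and $c\in E_u\cap D\subseteq c+T\Z$. Now translate by multiples of $T$.
\end{proof}

\begin{lemma}\label{short}
Let $S$ be feasible.

{\rm(a)} No integer $u$ satisfies $u-S\subseteq V\setminus(Y+m\Z)$.

{\rm(b)} Suppose that $V-Y\subseteq[-K,M]+m\Z$, where $0\le K\le M$ and $m>\max\{2M,3K\}$. Then $S=B+m\Z$ for some set $B$ of diameter at most $K$.
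\end{lemma}

\begin{proof}
An integer $u$ as in (a) would lie in $U(S)$ and have $E_u=\emptyset$.

For each $s\in S$ there is $y\in Y$ with $s+y\in U(S)$, and then $s-S\subseteq V-y$. Hence $S-S\subseteq[-K,M]+m\Z$. Since $S-S$ is symmetric and $m>2M$, we obtain $S-S\subseteq[-K,K]+m\Z$. Fix $s\in S$ and put $B=S\cap[s-K,s+K]$, so that $S=B+m\Z$. Then
\[
B-B\subseteq[-2K,2K]\cap([-K,K]+m\Z)=[-K,K],
\]
because $m>3K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
The upper bound is contained in Theorem \ref{criterion}. For the lower bound, put
\[
r=\min\{\lfloor m/6\rfloor,L+1\}\ge2,\qquad h=1+\lfloor(L+1-r)/m\rfloor,
\]
\[
Y=\{j+am:0\le j<r,\ 0\le a<h\},\qquad V=\bigl([0,3r-1]\setminus\{r,2r\}\bigr)+m\Z.
\]
The diameter of $Y$ is at most $L$. Let $S^*=[1-r,0]+m\Z$. The three runs of consecutive integers in a period of $V$ have $r$, $r-1$ and $r-1$ elements, so $U(S^*)=m\Z$. The edges of $S^*$ are the sets $bm-Y$ with $b\in\Z$. They have equal size and cover $S^*$, so $W$ has a minimal complement by Theorem \ref{criterion}.

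We claim that every feasible set $S$ is a translate of $S^*$. By Lemma \ref{short}(b) with $K=r-1$ and $M=3r-1$, we may assume that $S\subseteq S^*$. If $-j\notin S$ for some $j\in[0,r-1]$, then
\[
(2r-j)-S\subseteq\bigl([r+1,3r-1]\setminus\{2r\}\bigr)+m\Z=V\setminus(Y+m\Z),
\]
contrary to Lemma \ref{short}(a). This proves the claim.

Now let $T=tm$ be admissible. By Lemma \ref{lift}, after translating $C$ modulo $T$ we have $C+m\Z=S^*$. In particular $|C|\ge r\ge2$. To $c=am-j\in C$, where $0\le j<r$, attach the arc $\{a,a+1,\ldots,a+h-1\}$ in $\Z/t\Z$. The class $c+T\Z$ meets $bm-Y$ exactly when $b$ lies in this arc. By Lemma \ref{lift}, each of the $|C|$ arcs contains a point belonging to none of the others. Hence $h<t$. No point lies in three arcs, since one of the three would be contained in the union of the other two. Counting incidences gives $|C|h\le2t-|C|$, and so
\[
T\ge\tfrac12r(h+1)m.
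\]
If $r=L+1$, this is at least $(L+1)m$. Otherwise $r=\lfloor m/6\rfloor\ge m/9$. Since $(h+1)m\ge L+1-r+m\ge L+1$, we get $T\ge(L+1)m/18$.
\end{proof}

The next lemma allows us to exclude any prescribed list of shapes for $S$.

\begin{lemma}\label{block}
Let $K,k\ge1$ and $m>8kK$. Suppose that $\min Y=0$, $Y\subseteq V_0$, $V_0-Y\subseteq[-K,K]$ and $B_1,\ldots,B_k\subseteq[0,K]$. Put
\[
V=\Bigl(V_0\cup\bigcup_{i=1}^k(4iK-B_i)\Bigr)+m\Z.
\]
Call a nonempty set $B$ \emph{free} if its diameter is at most $K$ and no translate of $B$ is contained in any $B_i$.

{\rm(a)} Every feasible set has the form $B+m\Z$ with $B$ free.

{\rm(b)} If $B$ is free, then $U(B+m\Z)=\{u:u-B\subseteq V_0\}+m\Z$.
\end{lemma}

\begin{proof}
Since $0\in Y$, we have $V_0\subseteq[-K,K]$. The pieces $V_0+am$ and $4iK-B_i+am$ $(a\in\Z)$ of $V$ are therefore at distance greater than $K$ from each other. In particular $V\ne\Z$.

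By Lemma \ref{short}(b) with $M=4kK$, a feasible set has the form $S=B+m\Z$ with $B$ of diameter at most $K$. If $B+t\subseteq B_i$, then $(4iK-t)-S\subseteq V\setminus(Y+m\Z)$, contrary to Lemma \ref{short}(a). This proves (a).

If $B$ is free and $u-B\subseteq V$, then $u-B$ lies in a single piece, and this piece cannot be a translate of any $-B_i$. This proves (b).
\end{proof}

With its help we can force a given finite configuration of edges without changing $Y$.

\begin{lemma}\label{realize}
Let $Y,S_0,U_0$ be nonempty finite sets of integers with $\min Y=0$ and $\max U_0\in S_0$. Choose an integer $R\ge1$ such that all three lie in $[-R,R]$, and put $N=10R$. For every sufficiently large $m$ one can choose $V$ so that the set $S^*=(S_0\cup\{N\})+m\Z$ has the following properties.

{\rm(a)} The edges of $S^*$ are $\{N\}$, the sets $S_0\cap(u-Y)$ with $u\in U_0$, and their translates by multiples of $m$.

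{\rm(b)} Every feasible set is a translate of $S^*$.
\end{lemma}

\begin{proof}
Put $S_1=S_0\cup\{N\}$ and $U_1=U_0\cup\{N\}$. We apply Lemma \ref{block} with $K=12R$,
\[
V_0=(U_0-N)\cup[-2R,2R]\cup(N-S_0),
\]
and with $B_1,\ldots,B_k$ the list of all subsets of $[0,K]$ that contain no translate of $S_1$. Let $m>8kK$. The free sets are exactly the sets of diameter at most $K$ that contain a translate of $S_1$. In particular, $S_1$ is free.

We have $U_1-S_1\subseteq V_0$. Conversely, suppose that $u-S_1\subseteq V_0$ and $u\notin U_0$. Then $u-N\ge-2R$, so all elements of $u-S_0$ are at least $7R$. Thus $u-S_0\subseteq N-S_0$, which forces $u=N$. By Lemma \ref{block}(b), $U(S^*)=U_1+m\Z$. Since $U_0-Y\subseteq[-2R,R]$ and $N-Y\subseteq[9R,10R]$, assertion (a) follows.

Let $S$ be feasible. By Lemma \ref{block}(a), we may translate it so that $S\supseteq S^*$. Then
\begin{equation}\label{sandwich}
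U(S)\subseteq U_1+m\Z,\qquad S\subseteq U(S)-Y.
\end{equation}
Put $u^*=\max U_0$. Both $N$ and $u^*$ belong to $S$. For $y\in Y\setminus\{0\}$, neither $N+y$ nor $u^*+y$ belongs to $U_1+m\Z$. Hence \eqref{sandwich} gives $N,u^*\in U(S)$.

Now let $s\in S$. By \eqref{sandwich}, after adding a multiple of $m$ to $s$ we are in one of two cases.

Case 1. $s\in U_0-Y$. Since $N\in U(S)$, we have $N-s\in V\cap[9R,12R]=N-S_0$. Thus $s\in S_0$.

Case 2. $s=N-y$ with $y\in Y$. Since $u^*\in U(S)$, we have $u^*+y-N\in V\cap[-11R,-8R]=U_0-N$. Thus $y=0$ and $s=N$.

Therefore $S=S^*$.
\end{proof}

\begin{remark}
Take $Y=S_0=U_0=\{0,1\}$ in Lemma \ref{realize}. Then $S^*$ is feasible, but $1$ lies in no minimal edge, so $W$ has no minimal complement. Thus the necessary condition of \cite[Theorem 1]{KSY} is not sufficient, and the word ``minimal'' cannot be dropped from Theorem \ref{criterion}(ii).
\end{remark}

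\begin{proof}[Proof of Theorem \ref{sharp}(b)]
It suffices to prove the lower bound for large $L$. We shall construct a set $Q$ of nearly $3L$ points, all of whose classes must be used, while at most one of them can be used in each period of length $m$.

Let $r=\lfloor L^{1/5}\rfloor$, let $h$ be the largest multiple of $2r$ with $rh\le L$, and put $H=rh$. Then $H>L-2r^2$ and $h\sim r^4$. Let $J=[2-r,r-1]$ and $u_i=ih$ for $i\in J$. For the unordered pairs of distinct $i,j\in J$, choose distinct multiples $v_{ij}=v_{ji}$ of $2r$ in $[1,h-1]$. This is possible because there are fewer than $2r^2$ pairs. Let $U'$ be the set of all the $u_i$ and $v_{ij}$.

For each $i\in J$, the interval $[u_i-H,u_i]\cap[h-H,0]$ has length at least $h$. We can therefore choose a point $p_i$ in it so that the $2r-2$ points $p_i$ lie in distinct nonzero classes modulo $2r$. Put
\[
P=\{p_i:i\in J\},\qquad\Delta=U'-P,\qquad I=[0,h]\cup[H-h,H],
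\]
\[
\Gamma=\{u_i-p_i:i\in J\}\cup\{v_{ij}-p_i:i,j\in J,\ i\ne j\},\qquad Y=(I\setminus\Delta)\cup\Gamma.
\]
Then $Y\subseteq[0,H]\subseteq[0,L]$. Since $U'\subseteq2r\Z$, the differences $u-p$ with $u\in U'$ and $p\in P$ are nonzero and pairwise distinct. Hence $0\in Y$, and from $Y\cap\Delta=\Gamma$ we obtain
\begin{equation}\label{ports}
P\cap(u_i-Y)=\{p_i\},\qquad P\cap(v_{ij}-Y)=\{p_i,p_j\}.
\end{equation}
Define
\[
Q=\bigcup_{i\in J}(u_i-Y)\setminus\bigcup_{i\ne j}(v_{ij}-Y),\qquad Q_i=Q\cap(u_i-Y).
\]
By \eqref{ports}, the sets $Q$ and $P$ are disjoint.

First we estimate $|Q|$. We have
\[
\bigcup_{i\in J}(u_i-I)=[(1-r)h,(r-1)h]\cup[(2-2r)h,0],
\]
which has $3H-3h+1$ elements. Replacing $I$ by $I\setminus\Delta$ removes at most $|J||\Delta|=O(r^4)$ of them. The union of the sets $v_{ij}-I$ has at most $4h$ elements, and the union of the sets $v_{ij}-\Gamma$ has $O(r^4)$ elements. Hence
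\begin{equation}\label{Q}
|Q|\ge3L-O(L^{4/5}).
\end{equation}

Let $S_0=P\cup Q$, and let $U_0$ consist of all the $v_{ij}$ and of those $u_i$ for which $Q_i\ne\emptyset$. Since $\min Y=0$ and $u_{r-1}$ exceeds every $v_{ij}$, we have $u_{r-1}\in Q_{r-1}$. Thus $\max U_0=u_{r-1}\in S_0$, and Lemma \ref{realize} applies for all $m\ge m_0(L)$. Up to translation by multiples of $m$, the edges of the resulting set $S^*$ are
\[
\{N\},\qquad\{p_i,p_j\}\quad(i\ne j),\qquad\{p_i\}\cup Q_i\quad(Q_i\ne\emptyset).
\]
None of these contains another, and their union is $S_0\cup\{N\}$. The translates of this union by multiples of $m$ are pairwise disjoint. By Theorem \ref{criterion}, $W$ has a minimal complement.

Finally, let $T=tm$ be admissible, and let $D$ be as in Lemma \ref{lift}. By Lemma \ref{realize}(b), we may assume that $D+m\Z=S^*$. Since $m$ exceeds the diameter of $Y$, each $d\in D$ is the only element of $D$ in some edge. Suppose that $D$ contains two elements of $Q+am$ for some $a$. Their edges must be $(\{p_i\}\cup Q_i)+am$ and $(\{p_j\}\cup Q_j)+am$ with $i\ne j$. But then $D$ misses the edge $\{p_i,p_j\}+am$, a contradiction. Thus $|D\cap(Q+am)|\le1$ for all $a$.

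On the other hand, $D$ is $T$-periodic and $Q\subseteq D+m\Z$. So for each $x\in Q$ there is $a\in[0,t-1]$ with $x+am\in D$. Therefore $t\ge|Q|$, and \eqref{Q} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{np}]
The residues of a set $S$ as in Theorem \ref{criterion}(ii) form a certificate. Indeed, it suffices to list the edges $E_u$ with $0\le u<m$, to check that they are nonempty, and to check that the minimal ones together meet every class of $S$. Minimality can be tested in polynomial time, since $\emptyset\ne E_v\subseteq E_u$ implies $v\in E_u+Y$. Hence the problem is in NP.

Now let $Y=\{0\}$. Then $E_u=S\cap\{u\}$, so Theorem \ref{criterion}(ii) says precisely that $U(S)=S$ for some $m$-periodic $S$. We reduce the satisfiability problem to this question. Take a formula in conjunctive normal form with $n\ge3$ variables and with clauses $\kappa_1,\ldots,\kappa_{k-1}$. Write $\bar\lambda$ for the negation of a literal $\lambda$.

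Assign distinct positive integers $a_\lambda$ to the $2n$ literals so that, in the set $A$ of these integers, a sum of three elements (with repetitions allowed) determines its summands up to order. At each step of the greedy construction only $O(n^5)$ values are forbidden. Thus $A$ can be found in polynomial time, and $K=\max A=O(n^5)$. We need three properties of $A$, which also hold for $-A$.

\smallskip
(P1) A sum of two elements of $A$ determines them up to order. Equivalently, each nonzero element of $A-A$ has only one representation.

(P2) If $u-b\in A-A$ for three distinct $b\in A$, then $u\in A$.

(P3) If $B-B\subseteq A-A$, then a translate of $B$ is contained in $A$ or in $-A$.
\smallskip

Property (P1) is immediate. For (P2), suppose that $u\notin A$ and $u=b+e-f=b'+e'-f'$, with all six terms in $A$. Then $f\notin\{b,e\}$. So $b+e+f'=b'+e'+f$ forces $f=f'$ and $b'\in\{b,e\}$. This leaves at most two values for $b'$.

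Property (P3) is clear if $|B|\le2$. Otherwise take distinct $x,y,z\in B$ and write $x-y=e_1-f_1$, $y-z=e_2-f_2$ and $z-x=e_3-f_3$, with $e_i,f_i\in A$. We have $\sum e_i=\sum f_i$ and $e_i\ne f_i$, so $(f_1,f_2,f_3)$ is $(e_2,e_3,e_1)$ or $(e_3,e_1,e_2)$. In the first case $x-e_1=y-e_2=z-e_3$, and in the second $x+e_3=y+e_1=z+e_2$. Thus some translation takes $x,y,z$ into $A$ or into $-A$. By (P2), it takes all of $B$ there.

Define $V$ as in Lemma \ref{block}, with $m=8kK+1$ and
\[
V_0=\{a_\lambda-a_\mu:\mu\ne\bar\lambda\},\qquad B_i=\{a_\lambda:\lambda\notin\kappa_i\}\quad(i<k),\qquad B_k=K-A.
\]
This takes polynomial time. Note that $0\in V_0$, and that $a_\lambda-a_{\bar\lambda}\notin V_0$ by (P1).

Suppose that the formula has a satisfying assignment, and let $B=\{a_\lambda:\lambda\text{ is true}\}$. Since $|B|\ge3$, property (P1) shows that no translate of $B$ lies in $-A$, and that $B$ is its only translate lying in $A$. Each clause contains a true literal, so $B$ is free. We have $B-B\subseteq V_0$. Conversely, if $u-B\subseteq V_0$, then $u=a_\lambda$ for some $\lambda$ by (P2). Here $a_{\bar\lambda}\notin B$, so $u\in B$. By Lemma \ref{block}(b), the set $S=B+m\Z$ satisfies $U(S)=S$.

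Suppose next that $U(S)=S$ for some $m$-periodic $S$. Then $S$ is feasible, so $S=B+m\Z$ with $B$ free. Moreover, $B-B\subseteq V\cap[-K,K]=V_0$. No translate of $B$ lies in $B_k$, so by (P3) we may assume that $B\subseteq A$. The set of literals $\lambda$ with $a_\lambda\in B$ contains no complementary pair, because $B-B\subseteq V_0$. It meets every clause, because $B\not\subseteq B_i$ for $i<k$. Hence the formula is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
The statement that $D$ is a minimal complement to $W$ involves only quantifiers over integers, so it defines a Borel set of pairs $(D,W)$. Its projection is analytic. The restrictions on $R$ define a closed set. Hence both families in the theorem are analytic.

A \emph{tree} is a set of finite sequences of elements of $\N$ that is closed under taking initial segments. The trees that have an infinite branch form a complete analytic set \cite[Theorem 27.1]{Ke}. It is therefore enough to construct a continuous map $\mathcal T\mapsto W=\N\setminus R$, with $R$ as in the theorem, such that $W$ has a minimal complement exactly when the tree $\mathcal T$ has an infinite branch.

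Write $\sigma\prec\sigma'$ if $\sigma$ is a proper initial segment of $\sigma'$. Enumerate all finite sequences as $\sigma_0,\sigma_1,\ldots$ so that $\sigma_j\prec\sigma_k$ implies $j<k$. Fix positive even integers $a_0,a_1,\ldots$ with $a_{k+1}\ge4a_k$ and $f(a_k/2)\ge k^2$. For $j<k$ we have $3a_k/4\le a_k-a_j<a_k$. In particular, a nonzero difference $a_k-a_j$ determines both $k$ and $j$.

Given $\mathcal T$, let
\[
R_k=\begin{cases}\{a_k-a_j:\sigma_j\prec\sigma_k\}&\text{if }\sigma_k\in\mathcal T,\\ \emptyset&\text{otherwise,}\end{cases}
\qquad R=\bigcup_{k\ge0}R_k,\qquad W=\N\setminus R.
\]
Whether a given integer lies in $W$ depends on at most one node of $\mathcal T$, so the map is continuous. The elements of $R$ are positive and even. If $R$ meets $[0,x]$, and $k$ is the largest index for which $R_k$ does so, then
\[
|R\cap[0,x]|\le1+2+\cdots+k\le k^2\le f(a_k/2)\le f(x).
\]

First suppose that $\mathcal T$ has an infinite branch. Let $\Lambda$ be the set of indices of its nodes, and put $D=\{-a_k:k\in\Lambda\}$. Since $0\in W$, we have $D\subseteq D+W$. Let $n\notin D$. For large $k\in\Lambda$ we have $a_{k-1}<n+a_k<3a_k$, so $n+a_k$ is positive and lies in no $R_i$ with $i\ne k$. It does not lie in $R_k$ either, because $R_k-a_k\subseteq D$. Thus $n+a_k\in W$, and so $D+W=\Z$. For distinct $j,k\in\Lambda$, the number $a_k-a_j$ is negative or belongs to $R$. Hence each $-a_j\in D$ is its own private point, and $D$ is a minimal complement.

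Conversely, let $D$ be a minimal complement to $W$. Since $W\subseteq\N$, the set $D$ is unbounded below. Choose private points $n_0,n_1,\ldots$ of distinct elements of $D$; these points are distinct. Fix distinct $i,i'\ge1$. If $d\in D$ is sufficiently negative, then $n_0-d$, $n_i-d$ and $n_{i'}-d$ are positive and do not belong to $W$, so they belong to $R$. Their ratios tend to $1$ as $d\to-\infty$, whereas elements of different sets $R_k$ differ by a factor of at least $3$. We can therefore choose $d$ so that all three lie in one set $R_k$, say
\[
n_0-d=a_k-a_{j_0},\qquad n_i-d=a_k-a_j,\qquad n_{i'}-d=a_k-a_{j'}.
\]
Here $\sigma_j$ and $\sigma_{j'}$ are distinct initial segments of $\sigma_k\in\mathcal T$, so they are comparable nodes of $\mathcal T$. Since $a_j-a_{j_0}=n_0-n_i\ne0$, the index $j$ depends only on $i$, and not on $i'$ or $d$. Denote it by $j(i)$; in the same way $j'=j(i')$. Thus $\sigma_{j(1)},\sigma_{j(2)},\ldots$ are distinct, pairwise comparable nodes of $\mathcal T$. Therefore $\mathcal T$ has an infinite branch.
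\end{proof}

\end{document}
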